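\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\S{{\mathbb{S}}}
\def\CP{{\mathbb{CP}}}
\def\Mod{{\rm Mod}}

\begin{document}

\title{Positive factorizations of slope less than two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $g\geq 4$, we factor the powers of the Dehn twist about a separating curve of genus two into positive Dehn twists about nonseparating curves, with slopes tending to $11/6$. No family of stable curves has the invariants of these relations. The conjecture that Lefschetz fibrations over the two-sphere have slope at least $2$ remains open; we show that our factorizations reach exactly the limit it allows. We also prove that the conjecture is equivalent to a Noether-type inequality, which is sharp in genus three.
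\end{abstract}

\maketitle

\section{Introduction}

Lefschetz fibrations turn questions about symplectic $4$-manifolds into questions about mapping class groups. Donaldson~\cite{Donaldson} showed that some blow-up of any closed symplectic $4$-manifold carries a Lefschetz fibration over $\S^2$, and Gompf~\cite{GS} proved the converse for fibers of genus $g\geq 2$. Such a fibration amounts to an expression of the identity as a product of positive Dehn twists, and its characteristic numbers can be read from this product.

For a nontrivial relatively minimal genus-$g$ Lefschetz fibration $f:M\to\S^2$, put $K_f^2=c_1^2(M)+8(g-1)$ and $\chi_f=\chi_h(M)+g-1$. The \textit{slope} of $f$ is
\[
\lambda_f=\frac{K_f^2}{\chi_f},
\]
and $m_\lambda(g)$ denotes the infimum of the slopes in genus $g$.

Holomorphic fibrations satisfy Xiao's inequality $\lambda_f\geq 4-4/g$~\cite{Xiao}. Monden~\cite{Monden} showed that Lefschetz fibrations need not, disproving a conjecture of Hain. \c{C}engel and Korkmaz~\cite{CK} then constructed fibrations with slopes tending to $2$ in every genus $g\geq 3$. Following a suspicion of Baykur and Hamada, they conjectured that $m_\lambda(g)=2$. We call this the \textit{slope-two conjecture}. Altun\"oz and \c{C}engel have since realized every rational slope in $(2,8)$~\cite{AC1}, and slopes near $2$ with prescribed fundamental group~\cite{AC2}. They report that no example of slope less than $2$ is known.

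We do not prove or disprove the conjecture. The purpose of this paper is to show that the algebro-geometric reason for believing it does not extend to positive factorizations, and to find out how much room the conjecture leaves.

That reason is the following. Every family of stable curves over a complete curve, even one whose fibers are all singular, satisfies
\begin{equation}\label{eq:nef}
K_f^2-2\chi_f\geq \deg \delta_1,
\end{equation}
where $\delta_1$ is the class of the divisor of curves with an elliptic tail. Indeed, the class $10\lambda-\delta-\delta_1$ is nef on $\overline{\mathcal M}_g$~\cite{HH}. The chain relation used in~\cite{CK} comes from a family with equality in~\eqref{eq:nef}. Hence one cannot get below slope $2$ by adding up relations of algebraic origin, however the pieces are glued.

Let $g\geq4$ and let $D$ be the Dehn twist about a separating curve of genus two. Our main result, Theorem~\ref{thm:main}, writes $D^N$ as a product of positive Dehn twists about nonseparating curves with
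\[
K^2=11N+O(1) \quad\text{and}\quad \chi=6N+O(1).
\]
No curve in this relation cuts off a torus, so~\eqref{eq:nef} fails by an amount linear in $N$. Theorem~\ref{thm:equiv} shows that any improvement of the rate $K^2-2\chi=-N+O(1)$ would disprove the conjecture. It also shows that the conjecture is equivalent to the apparently stronger inequality $K_f^2\geq 2\chi_f+2$, and to the inequality $c_1^2\geq 2\chi_h$ for Lefschetz fibrations over the torus.

Here is an outline of the construction. We move one equilateral triangle relative to another in the Riemann sphere. This gives a relation on the sphere with six holes which has a symmetry of order two. After two pairs of holes are glued, the symmetry becomes the hyperelliptic involution of a genus-two surface, and half of the relation makes sense on its own. The terms of this half that have the wrong sign can be absorbed by two classical genus-two fibrations. What remains says that $\phi S$ is a product of $27$ positive Dehn twists, where $S$ is a Dehn twist and $\phi^2$ is a multitwist containing $D$. A relation of this shape can be iterated. The unwanted powers of nonseparating twists are then cancelled at a cost independent of $N$.

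\section{Preliminaries and Notations}

We fix conventions and collect the known results that we need.

\subsection{Mapping Class Groups}

We write $\Sigma_{g,k}$ for a compact oriented surface of genus $g$ with $k$ boundary components, and $\Sigma_g$ if $k=0$. Elements of $\Mod(\Sigma_{g,k})$ fix the boundary pointwise. Curves are denoted by lowercase letters and their positive Dehn twists by capital letters. A separating curve on $\Sigma_g$ has \textit{type} $h\leq g/2$ if one of its sides has genus $h$.

A \textit{word} is a formal product of Dehn twists and their inverses. It is \textit{positive} if no inverses occur, and it is a \textit{relator} if it represents the identity. Its exponent sum is denoted by $n(W)$. For a mapping class $\phi$, the word $W^\phi$ is obtained by applying $\phi$ to every curve of $W$; it represents $\phi W\phi^{-1}$.

We write $W\sim W'$ if the two words differ by cancellations and by conjugation relations $ACA^{-1}=C^A$. Since $CW\sim W^CC$, all occurrences of a given twist in a positive word can be collected at its right end. The remaining letters are only conjugated in the process.

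We use the following standard relators~\cite{FM}.
\begin{itemize}
\item \textbf{Lantern relator:} $\mathscr L=(XYZ)^{-1}A_1A_2A_3A_4$, where $a_1,\dots,a_4$ bound a four-holed sphere containing $x,y,z$.
\item \textbf{Chain relators:} for a chain $c_1,c_2,\dots$,
\begin{gather*}
\mathscr C_2=(C_1C_2)^6V^{-1},\qquad
\mathscr C_3=(C_1C_2C_3)^4(V_1V_2)^{-1},\\
\mathscr C_4=(C_1C_2C_3C_4)^{10}V^{-1},
\end{gather*}
where $v$, or $v_1\cup v_2$, is the boundary of a neighborhood of the chain.
\end{itemize}
Nonseparating twists generate $\Mod(\Sigma_g)$, and the hyperelliptic relation writes the inverse of such a twist as a positive word. So every element of $\Mod(\Sigma_g)$ is represented by a positive word in nonseparating twists.

\subsection{Lefschetz fibrations}

We refer to~\cite{GS} for the basic theory. Unless stated otherwise, Lefschetz fibrations have base $\S^2$ and are nontrivial and relatively minimal. They correspond to nonempty positive relators in twists about essential curves. If a fibration has disjoint sections of self-intersections $-k_1,\dots,-k_l$, then removing their neighborhoods gives a positive factorization of $\Delta_1^{k_1}\cdots\Delta_l^{k_l}$, where the $\Delta_i$ are the boundary twists of the fiber. A Lefschetz fibration over the torus corresponds to a positive word that represents a commutator.

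Every Lefschetz fibration over $\S^2$ has a nonseparating vanishing cycle~\cite{Smith}, and $\chi_f\geq1$; see~\cite[Section~2.2]{CK}. In particular,
\begin{equation}\label{eq:def}
K_f^2\geq m_\lambda(g)\,\chi_f .
\end{equation}
By~\cite{CK}, we have $m_\lambda(g)\leq 2$.

\subsection{Signatures of relations}

An arbitrary relator $R$ in $\Mod(\Sigma_g)$, $g\geq 2$, defines an achiral Lefschetz fibration over $\S^2$. Let $I_g(R)$ be the signature of its total space. Endo and Nagami~\cite{EN} showed that $I_g$ is additive, is invariant under conjugation, and vanishes on the conjugation relators. Thus $I_g(R)=I_g(R')$ if $R\sim R'$. We put
\[
K^2(R)=3I_g(R)+2n(R),\qquad \chi(R)=\frac{I_g(R)+n(R)}{4}.
\]
If $R$ is the monodromy of a Lefschetz fibration $f$, these numbers are $K_f^2$ and $\chi_f$. The signatures computed in~\cite{EN} give
\[
\begin{array}{c|cccc}
 & \mathscr L & \mathscr C_2 & \mathscr C_3 & \mathscr C_4\\ \hline
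I_g & -1 & -7 & -6 & -23\\
(K^2,\chi) & (-1,0) & (1,1) & (2,1) & (9,4)
\end{array}
\]
If $P$ is a positive word representing $D^N$, we define $K^2(P)$, $\chi(P)$ and the \textit{slope of the factorization} to be those of the relator $PD^{-N}$. For example, if $d$ has type two, the factorization $(C_1C_2C_3C_4)^{10N}$ has slope $9/4$.

\begin{lemma}\label{lem:sig}
Let $R$ be a relator in $\Mod(\Sigma_{2,2})$. Cap off both boundary components with disks. Let $k_0,k_1,k_*$ be the exponent sums in $R$ of the twists about curves that become, respectively, nonseparating, separating and essential, and null-homotopic. Then for any embedding $\Sigma_{2,2}\subset\Sigma_g$,
\[
I_g(R)=-\tfrac35k_0-\tfrac15k_1-k_* .
\]
\end{lemma}

\begin{proof}
The relator defines an achiral fibration over $\S^2$ with fiber $\Sigma_{2,2}$, whose boundary is $\partial\Sigma_{2,2}\times\S^2$. The closed fibrations of genus $g$ and of genus $2$ are both obtained from it by gluing in a product $F\times\S^2$, which has signature zero. By Novikov additivity they have the same signature. In genus two, a positive nonseparating node contributes $-3/5$ to the signature and a positive separating node contributes $-1/5$. Negative nodes contribute with the opposite sign~\cite{Matsumoto,EN}. A twist about a null-homotopic curve is a blow-up and contributes $-1$.
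\end{proof}

\section{Powers, relations and slope}

We first record two facts about powers. Then we construct the relation behind our main theorem.

\subsection{Powers of Dehn twists}

Arguments of the kind used in the next two lemmas appear in the constructions of arbitrarily long positive factorizations in~\cite{BKM,DKP,BMV}.

\begin{lemma}\label{lem:iterate}
If a positive word $P$ represents $\phi\psi$, then the positive word
\[
P_N=P^{\phi^{N-1}}\cdots P^{\phi}P
\]
represents $\phi^N\psi^N$. If $\phi$ and $\psi$ are given by words $W_1$ and $W_2$, then $K^2$ and $\chi$ of the relator $P_N(W_1^NW_2^N)^{-1}$ are $N$ times those of $P(W_1W_2)^{-1}$.
\end{lemma}

\begin{proof}
We have $W_1^NW_2^N=W_1^{N-1}(W_1W_2)W_1^{1-N}\cdot W_1^{N-1}W_2^{N-1}$ as words. By induction, $W_1^NW_2^N$ is a product of $N$ conjugates of $W_1W_2$. Replace $W_1W_2$ by $P$ in each of them.
\end{proof}

\begin{lemma}\label{lem:cancel}
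Let $c_1,\dots,c_l$ be nonseparating curves on $\Sigma_g$. There is a positive relator $W$, depending only on these curves, with the following property. For all integers $k_1,\dots,k_l$ with sum $k\geq 0$, the mapping class $C_1^{k_1}\cdots C_l^{k_l}$ is represented by a positive word $Q$ in $k+n(W)$ nonseparating twists, and the relator $Q\,(C_1^{k_1}\cdots C_l^{k_l})^{-1}$ has the same $K^2$ and $\chi$ as $W$.
\end{lemma}

\begin{proof}
For $i<l$, choose $\phi_i$ with $\phi_i(c_i)=c_{i+1}$. Let $Q_i$ and $Q_i'$ be positive words in nonseparating twists representing $\phi_i$ and $\phi_i^{-1}$. For every integer $j$,
\[
Q_i^{C_i^j}Q_i'\;\sim\; C_i^j\,Q_i\,C_i^{-j}\,Q_i'\;\sim\; C_i^jC_{i+1}^{-j}\,Q_iQ_i' ,
\]
and $Q_iQ_i'$ is a relator. With $j_i=k_1+\dots+k_i$, we have
\[
C_1^{k_1}\cdots C_l^{k_l}=\big(C_1^{j_1}C_2^{-j_1}\big)\cdots\big(C_{l-1}^{j_{l-1}}C_l^{-j_{l-1}}\big)\,C_l^{k}.
\]
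Replace the $i$th bracket by $Q_i^{C_i^{j_i}}Q_i'$. The resulting word $Q$ has the stated properties for $W=Q_1Q_1'\cdots Q_{l-1}Q_{l-1}'$.
\end{proof}

\subsection{A relation on $\Sigma_{2,2}$}\label{sec:relation}

Let $\zeta=e^{2\pi i/3}$. In $\CP^1\times\CP^1$, with coordinates $(t,z)$, consider six sections of the projection to the $t$-line:
\[
\begin{array}{lll}
p_1:\ z=1, & a_+:\ z=\zeta, & a_-:\ z=\zeta^2,\\
p_2:\ z=t, & b_+:\ z=\zeta t, & b_-:\ z=\zeta^2t.
\end{array}
\]
Over $t=-1$ they are the vertices of a regular hexagon. The involution $(t,z)\mapsto(1/t,1/z)$ preserves $p_1$ and $p_2$, and it exchanges $a_+$ with $a_-$ and $b_+$ with $b_-$. It acts on the fiber over $t=-1$ by $\iota(z)=1/z$.

Remove from this fiber an $\iota$-invariant union of small disks about the six points. Parametrize the boundary circle at $a_+$ by an angle $\theta$, and the circle at $a_-$ by its image under $\iota$. Glue the two circles by $\theta\mapsto-\theta$, and call the resulting curve $a$. Do the same at $b_\pm$ to get a curve $b$. The result is a surface $\Sigma_{2,2}$ with boundary components at $p_1$ and $p_2$. Let $\Delta=\Delta_1\Delta_2$ be the product of its two boundary twists.

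The map $\iota$ descends to $\Sigma_{2,2}$. On the capped surface it has six fixed points: two on $a$, two on $b$, and $p_1,p_2$. So it is a hyperelliptic involution. Correcting it by half twists near the boundary gives
\[
\omega\in\Mod(\Sigma_{2,2})\quad\text{with}\quad\omega^2=\Delta,
\]
and $\omega$ acts on curves as $\iota$ does.

The next relation is the monodromy of the six sections. For other relations obtained from arrangements in this way, see~\cite{Hironaka}.

\begin{lemma}\label{lem:hexagon}
There are curves $s,e_1,e_2,e_3,d,u_1,u_2$ on $\Sigma_{2,2}$ such that, with $E=E_1E_2E_3$,
\begin{equation}\label{eq:hexagon}
(SE)\,(SE)^{\omega}\,DU_1U_2=\Delta^3A^6B^6 .
\end{equation}
Moreover:
\begin{itemize}
\item[$(i)$] $s$ cuts $\Sigma_{2,2}$ into two genus-one surfaces, each containing one boundary component;
\item[$(ii)$] $e_1,e_2,e_3$ are disjoint and cut $\Sigma_{2,2}$ into a pair of pants and a five-holed sphere containing both boundary components;
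\item[$(iii)$] $d,u_1,u_2,a,b$ are disjoint, $d$ bounds a copy of $\Sigma_{2,1}$, and the other four are nonseparating.
\end{itemize}
\end{lemma}

\begin{proof}
The sections meet only over $t=0,\infty,1,\zeta,\zeta^2$. Over each of $0$ and $\infty$, the sections $p_2,b_+,b_-$ pass through one point and are pairwise transverse there. Over each cube root of unity there are three transverse double points.

Blow up these eleven points. The sections become disjoint. The constant ones have self-intersection $0-3=-3$, and the others have self-intersection $2-5=-3$. We get a genus-zero Lefschetz fibration, so the product of the eleven twists is the cube of the boundary multitwist of the six-holed sphere. After gluing, this cube becomes $\Delta^3A^6B^6$. Each vanishing cycle encloses exactly the holes whose sections pass through the corresponding blown-up point.

Join $-1$ to $0$ and $\infty$ along the real axis, and to $\zeta$ and $\zeta^2$ along the short arcs of the unit circle. These paths leave $-1$ in the cyclic order $0,\zeta,\infty,\zeta^2$. The involution exchanges the paths to $0$ and $\infty$, and the paths to $\zeta$ and $\zeta^2$. Add a disjoint path to $1$, placed so that the product starts with the monodromy at $0$ and ends with the monodromy at $1$.

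Let $s$ be the vanishing cycle at $0$, and let $e_1,e_2,e_3$ be those at the next critical value in the product. By symmetry, the following two critical values have vanishing cycles $\iota(s)$ and $\iota(e_i)$. Let $d,u_1,u_2$ be the vanishing cycles at $1$. This gives~\eqref{eq:hexagon}.

The curve $s$ encloses $p_2,b_+,b_-$, which gives $(i)$. The curves $e_i$ enclose the pairs $\{p_2,a_\pm\}$, $\{a_\mp,b_\pm\}$, $\{b_\mp,p_1\}$, with the upper signs at $\zeta$ and the lower signs at $\zeta^2$. They cut the six-holed sphere into four pairs of pants, and the gluing joins the three outer ones in a row. This gives $(ii)$. Finally, $d,u_1,u_2$ enclose $\{p_1,p_2\}$, $\{a_+,b_+\}$, $\{a_-,b_-\}$, which gives $(iii)$.
\end{proof}

The next two lemmas use the classical genus-two fibration on $\CP^2\#13\overline{\CP}{}^2$. We include proofs because the position of the sections matters.

\begin{lemma}\label{lem:omega}
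The class $\omega$ is a product of $10$ positive Dehn twists about nonseparating curves.
\end{lemma}

\begin{proof}
Let $F$ and $G$ be generic polynomials of degree six, and consider the family of genus-two curves
\[
y^2=tF(z)+G(z),\qquad t\in\mathbb C .
\]
Its branch locus is the graph of the degree-six rational function $t=-G/F$. This function has $10$ simple critical points, none over $0$ or $\infty$. So the family has $10$ nodal fibers. Each vanishing cycle is the lift of an arc between two branch points, and hence is nonseparating.

Let $r_1,r_2$ be two roots of $F$. The equations $z=r_i$, $y=\sqrt{G(r_i)}$ define two disjoint sections. Since $y\neq0$ on them, the vector field $\partial_z$ frames them. The monodromy $\omega'\in\Mod(\Sigma_{2,2})$ along a large circle is therefore a product of $10$ positive nonseparating twists.

Put $t=\tau^2$ and $\eta=y/\tau$, so that $\eta^2=F(z)+G(z)/\tau^2$. This family extends over $\tau=\infty$ with the smooth fiber $\eta^2=F(z)$, and the sections extend through its Weierstrass points $(r_i,0)$. One turn in $t$ replaces $\eta$ by $-\eta$. Hence, up to boundary twists, $\omega'$ is a hyperelliptic involution fixing both marked points.

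Near $\tau=\infty$, the function $\eta$ is a fiber coordinate along the sections, and there
\[
\frac{\partial\eta}{\partial z}=\frac{\tau\big(F'(r_i)+G'(r_i)/\tau^2\big)}{2\sqrt{G(r_i)}}
\]
has a simple pole. So both sections have self-intersection $-1$ over the $\tau$-sphere, that is, $(\omega')^2=\Delta$.

Any two hyperelliptic involutions with two labelled fixed points are conjugate, and the condition on the square determines the lift to $\Mod(\Sigma_{2,2})$. Thus $\omega'$ is conjugate to $\omega$.
\end{proof}

\begin{lemma}\label{lem:theta}
The class $\Delta E^{-1}$ is a product of $17$ positive Dehn twists about nonseparating curves.
\end{lemma}

\begin{proof}
Let $p$ be a cubic polynomial with simple roots, and let $G,H$ be generic of degree six. Consider the double cover
\[
y^2=p(z)^2+tG(z)+t^2H(z)
\]
of $\CP^1\times\CP^1$. Its branch curve is smooth by Bertini's theorem, since $G$ does not vanish at the roots of $p$. It has genus five, so its degree-six projection to the $t$-line has total ramification $20$.

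Three simple ramification points lie over $t=0$. The fiber there consists of the two spheres $y=\pm p(z)$, which meet in three nodes. At any ramification point of order $k$, the local braid is a product of $k$ positive half twists. So the remaining fibers contribute $17$ positive twists about lifts of arcs, and these curves are nonseparating.

Let $r_1,r_2$ be distinct roots of the discriminant $G^2-4p^2H$. Then $p(r_i)\neq0$, and over $z=r_i$ the equation becomes $y^2=(p(r_i)+\ell_it)^2$ for some constant $\ell_i$. The preimage of this line has square zero and consists of two sections meeting once. Hence each of them has square $-1$. The two sections
\[
z=r_i,\qquad y=p(r_i)+\ell_it
\]
are disjoint, and both meet the component $y=p(z)$ of the fiber over $0$.

It follows that $\Delta$ is the product of three twists about disjoint curves as in Lemma~\ref{lem:hexagon}$(ii)$ and $17$ further positive nonseparating twists. Any two such triples of curves differ by an element of $\Mod(\Sigma_{2,2})$. Since $\Delta$ is central, we may take the triple to be $e_1,e_2,e_3$.
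\end{proof}

\begin{proposition}\label{prop:relation}
For every $N\geq1$, there is a positive word $W_N$ in $54N$ nonseparating twists on $\Sigma_{2,2}$ such that
\[
R_N=W_N\,S^{-2N}A^{6N}B^{6N}U_1^{-N}U_2^{-N}D^{-N}
\]
is a relator. For any embedding $\Sigma_{2,2}\subset\Sigma_g$, we have
\[
K^2(R_N)=11N\quad\text{and}\quad\chi(R_N)=6N .
\]
\end{proposition}

\begin{proof}
Since $\omega^2=\Delta$ is central, $(SE)(SE)^\omega=(SE\omega)^2\Delta^{-1}$. Put
\[
\phi=\Delta^2(SE\omega)^{-1}.
\]
Then~\eqref{eq:hexagon} says that
\begin{equation}\label{eq:phi}
\phi^2=DU_1U_2A^{-6}B^{-6}.
\end{equation}
On the other hand,
\[
\phi S=\Delta^2\omega^{-1}E^{-1}=\omega\cdot\Delta E^{-1}.
\]
By Lemmas~\ref{lem:omega} and~\ref{lem:theta}, this is a product of $27$ positive nonseparating twists. By Lemma~\ref{lem:iterate}, $\phi^{2N}S^{2N}$ is then represented by a positive word $W_N$ in $54N$ nonseparating twists. The five twists in~\eqref{eq:phi} commute, so $R_N$ is a relator.

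We have $n(R_N)=61N$. After capping off, $s$ is separating and essential, $d$ is null-homotopic, and all other curves are nonseparating. In the notation of Lemma~\ref{lem:sig}, $k_0=64N$, $k_1=-2N$ and $k_*=-N$. Hence
\[
I_g(R_N)=-\tfrac{192}{5}N+\tfrac25N+N=-37N .
\]
This gives $K^2(R_N)=-111N+122N=11N$ and $\chi(R_N)=24N/4=6N$.
\end{proof}

\section{Main results}

We begin with the factorizations of slope less than two. Then we bound $m_\lambda(g)$ in terms of an arbitrary single fibration, and deduce equivalent forms of the conjecture.

\begin{theorem}\label{thm:main}
Let $g\geq4$ and let $d$ be a separating curve of type two on $\Sigma_g$. There are constants $\alpha_0,\alpha_1,\alpha_2$ such that, for every $N\geq1$, the mapping class $D^N$ is represented by a positive word $P_N$ in $62N+\alpha_0$ nonseparating twists with
\begin{itemize}
\item[$(i)$] $K^2(P_N)=11N+\alpha_1$, and
\item[$(ii)$] $\chi(P_N)=6N+\alpha_2$.
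\end{itemize}
In particular, the slopes of these factorizations converge to $11/6$.
\end{theorem}

\begin{proof}
Embed $\Sigma_{2,2}$ in $\Sigma_g$ with connected complement. The curve $d$ of Lemma~\ref{lem:hexagon} becomes a curve of type two, and we may assume that it is the given one. The curve $s$ separates the two boundary components of $\Sigma_{2,2}$, so it is nonseparating in $\Sigma_g$. The curves $a,b,u_1,u_2$ and those of $W_N$ remain nonseparating. By Proposition~\ref{prop:relation},
\[
D^N=W_N\cdot S^{-2N}A^{6N}B^{6N}U_1^{-N}U_2^{-N}.
\]
The five powers on the right have exponent sum $8N\geq 0$, and their curves do not depend on $N$. By Lemma~\ref{lem:cancel}, we may replace their product by a positive word in $8N+\alpha_0$ nonseparating twists. This changes $K^2$ and $\chi$ by constants.
\end{proof}

\begin{corollary}\label{cor:nef}
For $g\geq4$ and large $N$, there is a map $\S^2\to\overline{\mathcal M}_g$ that meets the boundary positively at all but one point, misses the divisor $\delta_1$, and has negative degree on the nef class $10\lambda-\delta-\delta_1$. In particular, it is not homologous to a nonnegative combination of algebraic curves.
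\end{corollary}

\begin{proof}
Take the map defined by the relator $P_ND^{-N}$, with the $N$ negative nodes placed in one fiber. By Smith's formula $\sigma=4\deg\lambda-\deg\delta$~\cite{Smith}, its degree on $\lambda$ is $\chi(P_N)$ and its degree on $12\lambda-\delta$ is $K^2(P_N)$. No curve of type one occurs in the relator. So the degree on $10\lambda-\delta-\delta_1$ is $K^2(P_N)-2\chi(P_N)=-N+\alpha_1-2\alpha_2$.
\end{proof}

It was shown in~\cite{CK} that for $g\geq3$ no fibration has slope $m_\lambda(g)$. Part $(i)$ of the next theorem makes this quantitative.

\begin{theorem}\label{thm:gap}
Let $g\geq3$ and write $m=m_\lambda(g)$.
\begin{itemize}
\item[$(i)$] If a genus-$g$ Lefschetz fibration $f$ has $n_1$ vanishing cycles of type one, then
\[
K_f^2+n_1\geq m\,(\chi_f+n_1+1).
\]
\item[$(ii)$] If $g\geq4$ and the monodromy of $f$ contains $D^r$ for a curve $d$ of type two, then
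\[
K_f^2+11r\geq m\,(\chi_f+6r).
\]
\item[$(iii)$] If $M$ is the total space of a relatively minimal genus-$g$ Lefschetz fibration over the torus, then $c_1^2(M)\geq m\,\chi_h(M)$.
\end{itemize}
\end{theorem}

\begin{proof}
$(i)$ Choose a four-holed sphere in $\Sigma_g$ such that $a_4$ bounds a one-holed torus and $a_1,a_2,a_3$ bound a connected surface of genus $g-3$. The lantern curves $x,y,z$ are homologous to $a_1,a_2,a_3$ in some order, so all six are nonseparating. Since $f$ has a nonseparating vanishing cycle, we may write its monodromy as $YW$. In $\Mod(\Sigma_g)$,
\[
XZ=X\,YW\,Z=XYZ\,W^{Z^{-1}}=A_1A_2A_3A_4\,W^{Z^{-1}}.
\]
Use $\mathscr C_2$ to replace $A_4$, and each twist of type one in $W^{Z^{-1}}$, by twelve nonseparating twists. We get a positive word $P=A_1A_2A_3P'$ representing $XZ$. The relator $P(XZ)^{-1}$ is built from the monodromy of $f$, one lantern relator and $n_1+1$ copies of $\mathscr C_2$. So its invariants are
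\[
K^2=K_f^2+n_1,\qquad \chi=\chi_f+n_1+1.
\]

Apply Lemma~\ref{lem:iterate}. The twists $A_1,A_2,A_3$ commute with each other and with $X$, so they can be collected. This gives a relator
\[
Q_N\,A_1^NA_2^NA_3^N\,Z^{-N}X^{-N},
\]
where $Q_N$ is positive, whose invariants are $N$ times those above. The five powers have exponent sum $N$. By Lemma~\ref{lem:cancel}, there are Lefschetz fibrations with
\[
K^2=N(K_f^2+n_1)+O(1),\qquad \chi=N(\chi_f+n_1+1)+O(1).
\]
Apply~\eqref{eq:def} and let $N\to\infty$.

$(ii)$ The monodromy of the fiber sum of $N$ copies of $f$ can be rearranged to contain $D^{rN}$. Replace this power by the word $P_{rN}$ of Theorem~\ref{thm:main}. The new fibration has $K^2=N(K_f^2+11r)+\alpha_1$ and $\chi=N(\chi_f+6r)+\alpha_2$, and we conclude as before.

$(iii)$ Let the fibration be given by a positive word $P$ representing $\phi\psi\phi^{-1}\psi^{-1}$. Its pullback $M_N$ under a suitable $N$-fold cyclic cover of the torus is given by $P^{(N)}=P^{\phi^{N-1}}\cdots P^\phi P$, which represents $\phi^N\psi\phi^{-N}\psi^{-1}$. Choose nonempty positive words $Q,Q'$ representing $\psi,\psi^{-1}$. Then
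\[
P^{(N)}\,Q\,(Q')^{\phi^N}
\]
is a positive relator. Let $f_N:M_N'\to\S^2$ be its Lefschetz fibration.

Both $M_N$ and $M_N'$ contain the Lefschetz fibration over the disk defined by $P^{(N)}$. The complement in $M_N$ is a surface bundle over a one-holed torus. The complement in $M_N'$ is a Lefschetz fibration over a disk with a fixed number of critical points. Both complements have Betti numbers bounded independently of $N$. By Novikov additivity,
\[
K_{f_N}^2=N\,c_1^2(M)+O(1),\qquad \chi_{f_N}=N\,\chi_h(M)+O(1).
\]
Again~\eqref{eq:def} gives the result.
\end{proof}

\begin{theorem}\label{thm:equiv}
For $g\geq3$, the following statements are equivalent.
\begin{itemize}
\item[$(i)$] $m_\lambda(g)=2$.
\item[$(ii)$] Every genus-$g$ Lefschetz fibration $f$ over $\S^2$ satisfies
\[
K_f^2\geq 2\chi_f+n_1+2,
\]
where $n_1$ is the number of its vanishing cycles of type one.
\item[$(iii)$] The total space of every relatively minimal genus-$g$ Lefschetz fibration over the torus satisfies $c_1^2\geq2\chi_h$.
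\end{itemize}
If $g\geq4$ and $d$ has type two, they are also equivalent to the following.
\begin{itemize}
\item[$(iv)$] There is a constant $\beta$ such that $K^2(P)-2\chi(P)\geq-N-\beta$ for every $N\geq1$ and every positive factorization $P$ of $D^N$ into twists about essential curves.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:gap} shows that $(i)$ implies $(ii)$ and $(iii)$. Since $m_\lambda(g)\leq2$, statement $(ii)$ implies $(i)$. The fiber sum of $f$ with the trivial bundle over the torus has $c_1^2=K_f^2$ and $\chi_h=\chi_f$, so $(iii)$ implies $(i)$.

For a relator $R$, write $\mu(R)=K^2(R)-2\chi(R)$. Suppose that $(i)$ fails. Then some positive relator $W$ has $\mu(W)<0$. Each word $DW^k$ is a positive factorization of $D$, and its value of $\mu$ is $k\,\mu(W)$. So $(iv)$ fails.

Conversely, assume $(i)$ and let $P$ be a positive factorization of $D^N$. On each side of $d$, choose a pair of pants bounded by $d$ and two nonseparating curves. Their union is a four-holed sphere with a lantern relation
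\[
A_1A_2A_3A_4=XYD
\]
in which every curve other than $d$ is nonseparating. Collecting the twists $D$ gives $(XYD)^N\sim QD^N$ with $Q$ positive. Hence $QP\,(A_1A_2A_3A_4)^{-N}$ is a relator with
\[
\mu=\mu(PD^{-N})+N.
\]

Next choose a chain of length three whose neighborhood has nonseparating boundary curves $v_1,v_2$. Then
\[
\mathscr C_3^{2N}\sim Q'\,C_1^{8N}V_1^{-2N}V_2^{-2N}
\]
with $Q'$ positive, and this relator has $\mu=0$.

Multiply the two relators and move the powers to the right. These are powers of seven fixed nonseparating twists, with exponent sum $-4N+8N-4N=0$. Lemma~\ref{lem:cancel} produces a Lefschetz fibration with
\[
K_f^2-2\chi_f=K^2(P)-2\chi(P)+N+\beta,
\]
where $\beta$ does not depend on $N$ or $P$. By $(i)$, this number is nonnegative.
\end{proof}

\begin{remark}
In genus three, the inequality in $(ii)$ reads $c_1^2\geq2\chi_h-10+n_1$. The hyperelliptic fibration on $\CP^2\#17\overline{\CP}{}^2$ has $K_f^2=8$ and $\chi_f=3$, so it attains equality. Thus a single genus-three Lefschetz fibration with $c_1^2\leq2\chi_h-11$ would disprove the conjecture. The inequality in $(iii)$ is the analogue of Bombieri's inequality for irregular surfaces of general type~\cite{Bombieri}.
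\end{remark}

\section{Final remarks}

By Theorems~\ref{thm:main} and~\ref{thm:equiv}, for each $g\geq4$ exactly one of two things happens. Either the slope-two conjecture fails in genus $g$, or the words $P_N$ minimize $K^2-2\chi$ among all positive factorizations of $D^N$, up to a bounded error. In the second case, the optimal bound for these factorizations is strictly weaker than the bound for stable families.

The only thing that keeps the relators $R_N$ from giving Lefschetz fibrations of slope close to $11/6$ is that $d$ separates. Lemma~\ref{lem:cancel} removes the other negative powers at a bounded cost, but it cannot trade a separating twist for a nonseparating one. Supplying $D^N$ by lantern relations, as in the proof of Theorem~\ref{thm:equiv}, raises $K^2-2\chi$ by exactly $N$. The resulting closed fibrations have $K_f^2-2\chi_f$ independent of $N$, so their slopes tend to $2$.

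The value of $m_\lambda(g)$ for $g\geq3$ remains unknown. Corollary~\ref{cor:nef} shows that it cannot be obtained from a general principle asserting that nef classes are nonnegative, up to a bounded error, on spheres that meet the boundary positively away from one point. It would be interesting to know whether the powers of a separating twist of type $h\geq3$ also have positive factorizations with $K^2-2\chi$ tending to $-\infty$.

\end{document}
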